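\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{{}^1\!P}
\newcommand{\tP}{{}^3\!P}
\newcommand{\tD}{{}^3\!D}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Symmetry Breaking of Multiconfiguration Methods\\ along the Beryllium Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model with $sp+pd$ configurations which arises as the nonrelativistic limit of the multiconfiguration Dirac-Fock method for $Be$-like atoms. Esteban, Lewin and Savin derived its failure from two hypotheses, which they tested numerically for the nuclear charge $Z=4$. We prove without any hypothesis that, for every $Z\ge4$, the optimal $\tP$ state lies below the $\tD$ state and is not a stationary point. Consequently the $J=1$ ground state is never a triplet, and the $J=2$ ground state is never an eigenfunction of $L^2$. For $J=1$ we also exclude singlets when $Z\ge70$, and eigenfunctions of $L^2$ when $Z$ is large. These last two statements fill, in their respective ranges, two gaps in the earlier argument.
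\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
A multiconfiguration Dirac-Fock calculation assigns one radial function to each subshell $n\ell_j$ and fixes only the total angular momentum $J$. When the speed of light tends to infinity, one is left with a nonlinear problem for the Schr\"odinger Hamiltonian in which the $2p_{1/2}$ and $2p_{3/2}$ orbitals may still differ. Kim et al.\ \cite{Kim} observed that, for $Be$-like atoms with $J=1$, the computed state does not converge to the expected triplet. Froese Fischer \cite{FF} related this to the energy gained by using two different $p$ orbitals. A related defect, a fine structure which survives the limit, is discussed in \cite{ILD}. The limit itself was justified by Levitt \cite{Lev} for models without prescribed angular symmetry. Here we only consider the limiting model.

Its mathematical analysis is due to Esteban, Lewin and Savin \cite{ELS}. They conclude that the $J=1$ ground state is an eigenfunction of neither $L^2$ nor $S^2$, under two hypotheses. The first is that a certain gradient does not vanish at the optimal $\tP$ state. The second is an energy inequality which serves to rule out the $\tD$ state. Both were checked by a finite difference computation for $Z=4$. To our knowledge, neither has been proved for any $Z$.

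We prove the first hypothesis for all $Z\ge4$, that is, for neutral beryllium and all the positive ions of its sequence. In the same range we replace the second by a global inequality. The results on the states of fixed $L$ and $S$ (Theorems \ref{thm:pd}, \ref{thm:3P} and \ref{thm:1P}) are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\tD$ & has a higher energy than $\tP$, as do all pure $pd$ states & $Z\ge4$\\ \hline
$\tP$ & is not a stationary point, for any of $J=0,1,2$ & $Z\ge4$\\ \hline
$\sP$ & has a higher energy than $\tP$ & $Z\ge70$\\ \hline
\end{tabular}
\end{center}
Their consequences are collected in Theorem \ref{thm:main}. In particular, the defect observed in \cite{Kim} occurs for every $Z\geq4$, with no exceptional value.

Two further steps of \cite{ELS} (we refer to the arXiv version) cannot be used as they stand. The form of Hund's rule stated there for sums of several determinants relies on the sign of an exchange term which is in fact indefinite, see Remark \ref{rmk:hund}. The $sp$ model is not affected. Also, the argument for $L^2$ omits the states which have two different $p$ orbitals and no $2p_{1/2}3d_{3/2}$ configuration. We give other proofs of these two steps, but only for $Z\ge70$ and for $Z$ large, respectively. For smaller $Z$ they remain open.

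The main difficulty is the $\tP$ state, whose orbitals are not known explicitly. If it were stationary, its four radial functions would solve five equations. Up to exponentially small terms, these form a linear system with rational coefficients. We show that this system has too few solutions by comparing their exponents at $0$ and at $\infty$, in the manner of the classical Fuchs relation. The reduction to five equations is the idea of \cite{Kim,FF,ELS}. The existence proof is in the spirit of \cite{LS,Lio,Fri,Lew,Han}, and the sign of the Lagrange multipliers is obtained by the argument of Lions \cite{Lio}. For the limit $Z\to\infty$ in the linear theory, see \cite{FG}.

\section*{Notation}
Radial functions are multiplied by $r$. They are real and belong to $H^1_0(0,\infty)$. We use the scalar product of $L^2(dr)$, and we set $z=Z-3$,
$$h_\ell=-\tfrac12\partial_r^2+\frac{\ell(\ell+1)}{2r^2}-\frac Zr,\qquad y_k(g)(r)=\int_0^\infty\frac{\min(r,t)^k}{\max(r,t)^{k+1}}\,g(t)\,dt,$$
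$D_k(f,g)=\ps{f,y_k(g)}$ and $D_k(g)=D_k(g,g)$. The forms $D_k$ are positive definite, and $D_k(fg)\le D_0(f^2,g^2)$. The function $Y=ry_k(g)$ solves
\begin{equation}\label{poisson}
-Y''+k(k+1)Y/r^2=(2k+1)g/r .
\end{equation}

\section{Model with $sp$ and $pd$ configurations}
\subsection{Variational problems and main result}
Let
$$H=\sum_{i=1}^4\Big(-\frac{\Delta_i}2-\frac Z{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad \cE(\Psi)=\ps{\Psi,H\Psi}.$$
For $J=0,1,2$, consider the configurations $1s^2\,2s\,2p_j$ and $1s^2\,2p_j\,3d_{j'}$ of total angular momentum $J$, with $J_z=J$. They are built on normalized radial functions $u$, $s$, $p_1$, $p_3$, $d_3$, $d_5$ for the subshells $1s$, $2s$, $2p_{1/2}$, $2p_{3/2}$, $3d_{3/2}$, $3d_{5/2}$, with $s\perp u$. We call $\cM_J$ the set of all their normalized real linear combinations, and we put $E(J)=\inf_{\cM_J}\cE$.

For $J=1$ this is the model of \cite{Kim,ELS}. Its five configurations, with mixing coefficients $a_1,\dots,a_5$, have the following $LS$ components \cite{CS,ELS}:
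\begin{equation}\label{table}
\begin{array}{ll|ccc}
&&\sP&\tP&\tD\\ \hline
a_1&2s\,2p_{1/2}&-\sqrt{1/3}&\sqrt{2/3}&0\\
a_2&2s\,2p_{3/2}&\sqrt{2/3}&\sqrt{1/3}&0\\
a_3&2p_{1/2}3d_{3/2}&\sqrt{1/3}&-\sqrt{1/6}&\sqrt{1/2}\\
a_4&2p_{3/2}3d_{3/2}&-\sqrt{1/15}&\sqrt{8/15}&\sqrt{2/5}\\
a_5&2p_{3/2}3d_{5/2}&\sqrt{3/5}&\sqrt{3/10}&-\sqrt{1/10}
\end{array}
\end{equation}

The usual nonrelativistic method has a single $p$ orbital and a single $d$ orbital. Absorbing the mixing coefficients in the $s$ and $d$ orbitals, we write its triplet states as
\begin{equation}\label{triplet}
\Psi=\tP_{sp}(u,\sigma,p)+\tP_{pd}(u,p,\delta),\qquad \|u\|=\|p\|=1,\quad\|\sigma\|^2+\|\delta\|^2=1,\quad\sigma\perp u .
\end{equation}
Their lowest energy $E(\tP)$ does not depend on $J$. We define $E(\sP)$ in the same way, and $E(\tD)$ with the $pd$ configuration alone. The states \eqref{triplet} belong to $\cM_J$, so that $E(J)\le E(\tP)$.

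\begin{theorem}[Symmetry breaking for $sp+pd$]\label{thm:main}
Let $Z\ge4$. All the above infima are attained.
\begin{enumerate}
\item We have
$$\boxed{E(J)<E(\tP)<E(\tD)\qquad\text{for }J=0,1,2.}$$
Every ground state for $J=1$ has a nonzero singlet component. No ground state for $J=2$ is an eigenfunction of $L^2$.
\item If $Z\ge70$, then $E(1)<\min\{E(\tP),E(\sP),E(\tD)\}$, and no ground state for $J=1$ is an eigenfunction of $S^2$.
\item If $Z$ is large enough, no ground state for $J=1$ is an eigenfunction of $L^2$ either.
\end{enumerate}
\end{theorem}

The proof is completed in Section \ref{sec:concl}. Every state above consists of a closed shell and a valence pair $\varphi$, and
\begin{equation}\label{pair}
\cE(\Psi)=E_c(u)+\ps{\varphi,(f\otimes1+1\otimes f+|x_1-x_2|^{-1})\varphi},\qquad E_c(u)=2\ps{u,h_0u}+D_0(u^2).
\end{equation}
Here $f$ acts in the sector of angular momentum $\ell$ as
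$$f_\ell\phi=h_\ell\phi+2y_0(u^2)\phi-\frac{y_\ell(u\phi)\,u}{2\ell+1},\qquad\text{and}\qquad f_\ell\ge h_\ell .$$
For the singlet ($+$) and the triplet ($-$) this gives (Appendix A)
\begin{equation}\label{energy}
\cE_\pm=E_c(u)+\ps{p,f_1p}+\ps{\sigma,f_0\sigma}+\ps{\delta,f_2\delta}+D_0(p^2,\sigma^2+\delta^2)+\tfrac15D_2(p^2,\delta^2+2\sqrt2\,\sigma\delta)\pm K,
\end{equation}
$$K=\tfrac13D_1(\sigma p)+\tfrac{2\sqrt2}3D_1(\sigma p,\delta p)+\tfrac1{15}D_1(\delta p)+\tfrac9{35}D_3(\delta p).$$

\begin{remark}\label{rmk:hund}
The Hund rule of \cite[Section 1]{ELS} would say that $K>0$. But if $\delta=-\sqrt2\sigma$ and $\sigma p\ge0$, $\sigma p\not\equiv0$, then $K=-\frac{13}{15}D_1(\sigma p)+\frac{18}{35}D_3(\sigma p)<0$. Hence the singlet and the triplet cannot be compared without information on the orbitals.
\end{remark}

\subsection{Existence of ground states}
\begin{proposition}\label{prop:exist}
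For $Z>3$, the infima $E(J)$, $E(\tP)$, $E(\sP)$ and $E(\tD)$ are attained.
\end{proposition}
\begin{proof}
A minimizing sequence $\Psi_n$ is bounded in $H^1$. We may assume that its densities $\rho_n$ converge in $L^1_{\rm loc}$ to some $\rho$. Let $m=4-\int\rho$. Fix $b>2$ with $Z_b:=3/(1-2/b)<Z$. Take a smooth partition $\theta_R^2+\eta_R^2=1$ at scale $R$, with $\theta_R=1$ on $[0,R]$ and $\theta_R=0$ beyond $2R$.

For each $\ell\le 2$, the radial functions of $\Psi_n$ of angular momentum $\ell$ span a space of dimension at most two. We apply to them the isometry $\phi\mapsto\theta_R\phi+\iota(\eta_R\phi)$. Here $\iota$ is a linear isometry into the dilate by $R$ of a fixed two-dimensional space of smooth functions supported in $[b^{\ell+1},2b^{\ell+1}]$. This gives a new admissible state $\Psi_n'$.

The ball $\{|x|\le2R\}$ and the three annuli are disjoint, so there are no cross terms in its energy. By the IMS formula, the kinetic energy increases by at most $O(R^{-2})$. The attraction lost through the cut-off is $Z\int\eta_R^2\rho_n/|x|$, whose limit in $n$ is $o(1/R)$. The repulsion inside the ball does not increase. Any other pair of electrons repels by at most $(1-2/b)^{-1}/\max(|x_i|,|x_j|)$. For two different regions this is the triangle inequality. Two electrons in the same annulus are both $s$ electrons, and Newton's theorem applies. Charging each such pair to its outer electron, we find
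$$\limsup_n\cE(\Psi_n')\le\lim_n\cE(\Psi_n)+o(1/R)-\frac{(Z-Z_b)\,m}{2b^3R}.$$
Hence $m=0$, and a subsequence of $\Psi_n$ converges in $L^2$. The limit is built on the weak limits of the radial functions. These can be renormalized, and $s$ can be made orthogonal to $u$ without changing the determinants. So the limit is admissible, and it is a minimizer by lower semicontinuity.
\end{proof}

\section{Study of the $pd$ states}
By \eqref{pair}, a state made of $pd$ configurations only has energy at least
$$E_*:=\inf_{\|u\|=\|p\|=\|d\|=1}\big\{E_c(u)+\ps{p,f_1p}+\ps{d,f_2d}\big\}.$$

\begin{theorem}[The $pd$ states]\label{thm:pd}
For $Z\ge4$ we have $E(\tP)<E_*\le E(\tD)$.
\end{theorem}
\begin{proof}
\emph{Step 1. Reduction to $Z=4$.} For fixed functions, both functionals have the form $T-ZN+V$, where $T$ is the kinetic energy and $V\ge0$ is the interaction. Minimizing over dilations gives $-(ZN-V)_+^2/(4T)$. For the functional defining $E_*$, the hydrogen spectrum gives $N^2/(4T)\le1+\frac18+\frac1{18}<1.087^2$. Together with the trial state of Appendix B, this yields
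$$\sqrt{-E_*(Z)}\le\sqrt{-E_*(4)}+1.087\,(Z-4),\qquad \sqrt{-E(\tP)}\ge3.806+1.095\,(Z-4).$$
Since $3.806^2>14.48$, it suffices to show that $E_*(4)\ge-14.475$. We now take $Z=4$.

\emph{Step 2. The core.} Let $a=59/16$, $u_0=2a^{3/2}re^{-ar}$ and $\mathcal Bu=u_0(u/u_0)'$. Then $\frac12\mathcal B^*\mathcal B-\frac{a^2}2$ is the hydrogen operator of charge $a$. Hence the component $w$ of $u$ orthogonal to $u_0$ satisfies $\|w\|\le t:=2\|\mathcal Bu\|/(\sqrt3a)$. From $D_0(u^2-u_0^2)\ge0$ we get
$$E_c(u)\ge-a^2+\|\mathcal Bu\|^2+2\ps{u,Wu},\qquad W=y_0(u_0^2)-\frac5{16r}-\frac{5a}{16},$$
where $y_0(u_0^2)=1/r-e^{-2ar}(a+1/r)$. One checks that $W=(u_0^2g)'/u_0^2$ with
$$g=\frac5{32}-\frac{n(ar)}{32(ar)^2},\qquad n(x)=3+6x-e^{-2x}(3+12x+8x^2).$$
Thus $\ps{u,Wu}=-2\ps{\mathcal Bu,gu}$. We have $n\ge0$, $n(0)=n'(0)=0$ and $n''=e^{-2x}(20+16x-32x^2)\le20$, so $|g|\le5/32$. A direct integration gives
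$$\|gu_0\|^2=\frac1{256}\Big(18\log\frac43-\frac{467}{108}\Big)<0.058^2 .$$
(This integral also enters the second order Hartree-Fock energy of helium \cite{Lin}.) Therefore $\|gu\|\le0.058+5t/32$ and
\begin{equation}\label{core}
E_c(u)\ge-13.598+8.2\,t^2-0.741\,t .
\end{equation}

\emph{Step 3. The valence electrons.} For $\ell=1,2$ we have $\ps{\phi,f_\ell\phi}=\ps{\phi,(h_\ell+2/r)\phi}-\Pi(u)$, where
$$\Pi(v)=2\|v\|^2\ps{\phi,r^{-1}\phi}-2D_0(v^2,\phi^2)+\frac{D_\ell(v\phi)}{2\ell+1}$$
is a nonnegative quadratic form. Hence $\Pi(u)\le\frac53\Pi(u_0)+\frac52\Pi(w)$, and $\Pi(w)\le2t^2\ps{\phi,r^{-1}\phi}$. Schur's test with the weight $r^{-1/2}$ gives $D_\ell(v)\le4\|v\|^2/(2\ell+1)$. It follows that $\Pi(u_0)\le\ps{\phi,U\phi}$, with
$$U(r)=\frac{\psi(2ar)}{ar^2},\qquad\psi(x)=e^{-x}\Big(x+\frac{x^2}2+\frac{x^4}9\Big).$$
The derivative of $\psi(x)/(1-x/18)^2$ has the sign of $324+18x-144x^2+153x^3-40x^4+2x^5$. This polynomial has a single zero in $[0,14]$, at $x=3.75\ldots$, where the quotient equals $1.229\ldots<5/4$. For $2ar\ge14$, $U$ is decreasing and smaller than $0.0003$. So $U\le\frac5{4a}(\frac1r-\frac a9)^2+0.0003$ everywhere, and
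$$f_\ell\ge-\tfrac12\partial_r^2+\frac{\ell(\ell+1)-1.13}{2r^2}-\frac{1.538+5t^2}r-0.096 .$$
The bottom of the right side is $-(1.538+5t^2)^2/(2n_\ell^2)-0.096$, with $n_1=\frac12+\sqrt{1.12}$ and $n_2=\frac12+\sqrt{5.12}$. Adding \eqref{core}, we find
$$E_c(u)+\ps{p,f_1p}+\ps{d,f_2d}\ge-14.433+t\,(4.02\,t-6.8\,t^3-0.741).$$
For $t\le0.3$ the last term is at least $3.4t^2-0.741t\ge-0.041$. On $[0.3,0.55]$ the bracket is concave and positive at both ends. For $t\ge0.55$ we use instead \eqref{core} and $f_\ell\ge h_\ell$, which give the bound $-11.53-2-8/9>-14.42$.
\end{proof}

\section{Study of the $\tP$ state}
In this section $Z\ge4$, and $\Psi$ is a minimizer of the form \eqref{triplet}, with energy $E=E(\tP)$. We put $X=(u,\sigma,\delta,p)$, $\alpha=\|\sigma\|$ and $\beta=\|\delta\|$. Theorem \ref{thm:pd} shows that $\alpha>0$. The contributions of the two configurations to the gradient in $p$ are
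\begin{align*}
g_A&=\alpha^2(f_1-\eps_A)p+\big(y_0(\sigma^2)+\tfrac{\sqrt2}5y_2(\sigma\delta)\big)p-\tfrac13y_1(\sigma p)(\sigma+\sqrt2\delta),\\
g_B&=\beta^2(f_1-\eps_B)p+\big(y_0(\delta^2)+\tfrac15y_2(\delta^2+\sqrt2\sigma\delta)\big)p-\tfrac1{15}y_1(\delta p)(5\sqrt2\sigma+\delta)-\tfrac9{35}y_3(\delta p)\delta,
\end{align*}
where $\eps_A=E-E_c(u)-\ps{\sigma,f_0\sigma}/\alpha^2$ and $\eps_B=E-E_c(u)-\ps{\delta,f_2\delta}/\beta^2$. When $\beta=0$ we set $g_B=0$. Thus
$$\ps{\chi,g_A}=\ps{\tP_{sp}(u,\sigma,\chi),(H-E)\Psi},\qquad\ps{\chi,g_B}=\ps{\tP_{pd}(u,\chi,\delta),(H-E)\Psi}.$$
Minimality gives $g_A+g_B=0$ and $\ps{p,g_A}=0$. The hypothesis of \cite[Section 2.4]{ELS} is exactly that $g_A\ne0$.

\begin{theorem}[The $\tP$ state]\label{thm:3P}
For every $Z\ge4$ and every minimizer $\Psi$ of $E(\tP)$, we have $g_A\ne0$. The state $\Psi$ is not a stationary point of $\cE$ on $\cM_J$, for any of $J=0,1,2$.
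\end{theorem}

The second assertion follows from the first. Take $p_1=p-t\chi$ and $p_3=p+t\chi/2$. This replaces $p$ by $p+t(\boldsymbol\ell\cdot\mathbf s)\chi$. By the projection theorem, the expectation of $\boldsymbol\ell\cdot\mathbf s$ for the $p$ electron is $(J(J+1)-4)/4$ in $\tP_{sp}$, and $-1/2$ times this number in $\tP_{pd}$. For $J=1$ this can also be read from \eqref{table}. Since $(H-E)\Psi$ is a pure $\tP$ function, the derivative of the energy at $t=0$ is
$$\tfrac12\big(J(J+1)-4\big)\ps{\chi,g_A-g_B/2}=\tfrac34\big(J(J+1)-4\big)\ps{\chi,g_A}.$$
It remains to show that $g_A\neq0$.

\subsection{Euler-Lagrange equations}
Besides $g_A+g_B=0$, we have
\begin{align*}
\big(h_0+y_0(u^2+\sigma^2+\delta^2+p^2)\big)u-\tfrac12y_0(u\sigma)\sigma-\tfrac16y_1(up)p-\tfrac1{10}y_2(u\delta)\delta&=\omega_0u+\tfrac\lambda2\sigma,\\
\big(f_0+y_0(p^2)\big)\sigma+\tfrac{\sqrt2}5y_2(p^2)\delta-\tfrac13y_1(\sigma p+\sqrt2\delta p)p&=\omega_1\sigma+\lambda u,\\
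\big(f_2+y_0(p^2)\big)\delta+\tfrac15y_2(p^2)(\delta+\sqrt2\sigma)-\tfrac1{15}y_1(5\sqrt2\sigma p+\delta p)p-\tfrac9{35}y_3(\delta p)p&=\omega_1\delta,
\end{align*}
with $\omega_1=E-E_c(u)-\ps{p,f_1p}$. The matrix $\Lambda=\big(\begin{smallmatrix}\omega_0&\lambda/2\\ \lambda&\omega_1\end{smallmatrix}\big)$ is symmetric for the norm $2u^2+\sigma^2$.

\begin{lemma}\label{lem:basic}
We have $-Z^2/2<\omega_1\le-z^2/8$. If $\beta>0$, then $\mu:=\eps_A-\eps_B>0$. The eigenvalues of $\Lambda$ are negative. The function $X$ is real analytic on $(0,\infty)$ and decays exponentially with all its derivatives.
\end{lemma}
\begin{proof}
The lower bound on $\omega_1$ follows from \eqref{pair} and $f_\ell\ge h_\ell$. For the upper bound, keep $u$ and $p$ fixed and take $\delta=0$. Choose $\sigma\perp u$ in the span of the $1s$ and $2s$ functions of charge $z$, and use that the total screening potential is at most $3/r$.

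By \eqref{pair} and Theorem \ref{thm:pd},
$$\ps{\sigma,f_0\sigma}+\ps{\delta,f_2\delta}\le E-E_c(u)-\ps{p,f_1p}<\ps{\delta,f_2\delta}/\beta^2,$$
which gives $\mu>0$.

Next choose a normalized $\chi_R$ orthogonal to the four orbitals, in the dilate by $R$ of a fixed five-dimensional subspace of $C_c^\infty(1,2)$. Consider the second variation of the Lagrangian in the direction $c\chi_R$, with $c\in\mathbb R^4\setminus\{0\}$. The kinetic, exchange and higher multipole terms are $o(1/R)$. With $|c|^2=2c_u^2+c_\sigma^2+c_\delta^2+c_p^2$ and $\eps=\alpha^2\eps_A+\beta^2\eps_B$, minimality gives
$$2\omega_0c_u^2+2\lambda c_uc_\sigma+\omega_1(c_\sigma^2+c_\delta^2)+\eps c_p^2\le-z|c|^2\ps{\chi_R,r^{-1}\chi_R}+o(1/R)<0$$
for $R$ large. So $\Lambda\oplus\omega_1\oplus\eps$ is negative definite. The equations read $X''=(-2(\Lambda\oplus\omega_1\oplus\eps)+o(1))X$ at infinity. Hence $(|X|^2)''\ge\eta|X|^2$ there for some $\eta>0$, and $X$ decays exponentially. By \eqref{poisson}, $X$ and the potentials solve an analytic system of ordinary differential equations, and the remaining assertions follow.
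\end{proof}

\subsection{The linear system at infinity}
From now on we assume, for a contradiction, that $g_A=g_B=0$. Write
$$y_k(g)=\frac{m_k(g)}{r^{k+1}}+\tilde y_k(g),\qquad m_k(g)=\int_0^\infty t^kg\,dt,\qquad\tilde y_k(g)=\int_r^\infty\Big(\frac{r^k}{t^{k+1}}-\frac{t^k}{r^{k+1}}\Big)g(t)\,dt .$$
Let $\cL=-\frac12\partial_r^2-z/r$. Dropping all the $\tilde y_k$ from our five equations, we obtain
\begin{align}
(\cL-\omega_0)u&=\lambda\sigma/2+c_1p/r^2+c_2\delta/r^3,\tag{L1}\label{L1}\\
(\cL-\omega_1)\sigma&=\lambda u+s_1p/r^2-\sqrt2Q\delta/r^3,\tag{L2}\label{L2}\\
(\cL-\omega_1+3/r^2+Q/r^3)\delta&=(2c_2u-\sqrt2Q\sigma)/r^3+(s_2/r^2+\beta^2C/r^4)p,\tag{L3}\label{L3}\\
(\cL-\eps_A+1/r^2+w_A/r^3)p&=\big(2c_1u+A(\sigma+\sqrt2\delta)\big)/r^2,\tag{L4}\label{L4}\\
(\cL-\eps_B+1/r^2+w_B/r^3)p&=\big(2c_1u+B(5\sqrt2\sigma+\delta)\big)/r^2+C\delta/r^4.\tag{L5}\label{L5}
\end{align}
The constants are computed once and for all from the minimizer:
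\begin{gather*}
Q=\frac{m_2(p^2)}5>0,\qquad A=\frac{m_1(\sigma p)}{3\alpha^2},\qquad B=\frac{m_1(\delta p)}{15\beta^2},\qquad C=\frac{9m_3(\delta p)}{35\beta^2},\\
c_1=\frac{m_1(up)}6,\qquad c_2=\frac{m_2(u\delta)}{10},\qquad s_1=\alpha^2A+5\sqrt2\beta^2B,\qquad s_2=\sqrt2\alpha^2A+\beta^2B,\\
5\alpha^2w_A=\sqrt2\,m_2(\sigma\delta),\qquad5\beta^2w_B=m_2(\delta^2)+\sqrt2\,m_2(\sigma\delta).
\end{gather*}
If $\beta=0$, we omit \eqref{L5} and set $B=C=0$. If $\beta>0$, then $(w_A,w_B)\ne(0,0)$, and the last two equations imply
\begin{equation}\tag{L6}\label{L6}
\big(\mu+(w_B-w_A)/r^3\big)p=\big((5\sqrt2B-A)\sigma+(B-\sqrt2A)\delta\big)/r^2+C\delta/r^4 .
\end{equation}

The minimizer solves these equations up to \emph{remainders}. These are linear combinations of terms $\tilde y_k(\phi_1\phi_2)\phi_3$, where the $\phi_i$ are among $u,\sigma,\delta,p$. By Lemma \ref{lem:basic} there is $\eta>0$ such that, for $r\ge1$,
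\begin{equation}\label{tail}
|\tilde y_k(\phi_1\phi_2)\phi_3|(r)\le\text{const}\cdot e^{-\eta r}\sup_{t\ge r}|\phi_i(t)|,\qquad i=1,2,3 .
\end{equation}

We use the following standard facts \cite[Chapters 2 and 3]{PS}. Let $\cD=\C(r)[\partial_r]$, and consider a linear system over $\cD$ with a finite-dimensional space of solutions.
\begin{itemize}
\item The holomorphic solutions near a generic point, the formal solutions at $0$ and the formal solutions at $\infty$ form three spaces of the same dimension. The values of a given unknown on these three spaces are the solution spaces of one and the same monic operator in $\cD$.
\item If an unknown vanishes on all solutions, it is a $\cD$-linear combination of the equations.
\item At $0$ there is a basis of formal solutions $e^{q}r^\rho\sum_{n\ge0}r^{n/N}P_n(\log r)$, where $q$ is a polynomial in $r^{-1/N}$ without constant term and the $P_n$ are polynomials.
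\end{itemize}
For such a series $x$, we denote by $\val x$ the real part of the lowest power of $r$ which occurs. At $0$, the notation $x=O(r^ky)$ means $\val x\ge k+\val y$. For a vector we take the least valuation of its components. Looking at such a component, we see that
\begin{equation}\label{facts0}
x''=O(r^{-3}x)\ \Rightarrow\ q'=O(r^{-3/2}),\qquad\quad x''=O(x/r)\ \Rightarrow\ q=0,\ \val x\in\{0,1\},
\end{equation}
whenever $x\neq0$.

\begin{lemma}\label{lem:vanish}
Let $Y$ be a vector of linear combinations of the orbitals of $\Psi$. Assume that, up to remainders, $Y$ solves a linear system over $\C(r)$ which contains an equation for the second derivative of each component. Assume also that each term of the remainders has a component of $Y$ among its three factors. If the linear system has no nonzero solution, then $Y\equiv0$.
\end{lemma}
\begin{proof}
By the second fact above, $Y$ is a $\cD$-linear combination of the remainders. Let $Y^*(r)=\sup_{t\ge r}(|Y|+|Y'|)$. By \eqref{tail}, \eqref{poisson} and the equations for $Y''$, every derivative of a remainder is $O(e^{-\eta r/2}Y^*)$. Hence $Y^*(r)\le Y^*(r)/2$ for $r$ large. So $Y$ vanishes near infinity, and everywhere by analyticity.
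\end{proof}

\subsection{The case $\delta=0$}
Here \eqref{L3} reduces to $Q\sigma=Arp$, and its remainder contains the factor $\sigma$, apart from the term $\tilde y_2(p^2)\sigma$ where $\sigma$ is the outer factor. If $A=0$, then \eqref{tail} shows that $\sigma$ vanishes near infinity, hence everywhere. This is impossible, so $A\ne0$.

We claim that all the solutions of the linear system have $\sigma=p=0$. Otherwise, take a basic formal solution at $0$ with $\sigma\neq0$. Inserting $p=Q\sigma/(Ar)$ in \eqref{L4} and using \eqref{L2}, we get
\begin{equation}\label{first}
Q\sigma/r^2+\sigma'+\big((\omega_1-\eps_A)r-A^2/Q\big)\sigma=(2c_1A/Q-\lambda r)u .
\end{equation}
By \eqref{facts0} we have $\sigma'=O(r^{-3/2}\sigma)$, so $\sigma=O(r^2u)$. Then \eqref{L1} gives $u''=O(u/r)$, whence $q=0$ and $\val u\in\{0,1\}$. Now \eqref{L2} reads $\lambda u+Q\sigma/r^3=O(\sigma/r^2)$. Thus $\lambda\ne0$ and $\val\sigma=\val u+3$, and \eqref{first} forces $c_1=0$.

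Equation \eqref{L4} is now the Coulomb equation with $\ell=1$ and charge $z+A^2/Q$. As $\val p=\val u+2\geq2$, the function $p$ is its regular solution, a power series of valuation $2$. By \eqref{L2}, $u$ is then a power series with $u(0)\ne0$. Nothing can cancel the term $-zu(0)/r$ in \eqref{L1}, and the claim is proved.

If $(\lambda,c_1)\ne(0,0)$, then \eqref{L2} and \eqref{L4} show that all solutions also have $u=0$. We apply Lemma \ref{lem:vanish} to $Y=(u,\sigma,p)$. If $\lambda=c_1=0$, we apply it to $Y=(\sigma,p)$ and the equations \eqref{L2}--\eqref{L4}. In both cases $p\equiv0$, a contradiction.

\subsection{Solutions of the linear system when $\delta\neq0$}
We now have $\beta>0$ and $\mu>0$. The remainders of \eqref{L4} and \eqref{L5} all contain the factor $p$. If $A=B=C=0$, then \eqref{L6} and \eqref{tail} give $p\equiv0$. Therefore $(A,B,C)\ne(0,0,0)$. In this subsection, $u,\sigma,\delta,p$ denote an arbitrary solution of the linear system.

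\begin{proposition}\label{prop:lin}
Every solution of \eqref{L1}--\eqref{L5} has $p=\delta=0$.
\end{proposition}
\begin{proof}
Eliminating $p$ by \eqref{L6}, we find that $\xi=(u,\sigma,\delta)$ solves $\cL\xi=(\Lambda\oplus\omega_1+O(r^{-2}))\xi$ at infinity. So every formal solution at $\infty$ is a sum of solutions with components in
$$e^{-\kappa r}r^{z/\kappa}\,\C[[1/r]],\qquad\kappa=\pm\sqrt{-2\omega},$$
where $\omega$ is an eigenvalue of $\Lambda\oplus\omega_1$. In a nonzero such solution, the coefficient of degree $0$ of $\xi$ is an eigenvector for $\omega$. Degrees are counted relative to $e^{-\kappa r}r^{z/\kappa}$. At infinity, $x=O(r^ky)$ means $\deg x\le k+\deg y$. We have $p=O(r^{-2}(\sigma,\delta))$, and
\begin{equation}\label{rule}
(\cL-\omega)x=\kappa\,(\deg x)\,x/r+O(x/r^2).
\end{equation}

\emph{Step 1. If $\omega\neq\omega_1$, then $p=\delta=0$.} We begin with an observation. Suppose that the right sides of \eqref{L4} and \eqref{L5} are $k_Ax/r^2+O(x/r^4)$ and $k_Bx/r^2+O(x/r^4)$, for some $x\ne0$ of degree $j\le0$. Then $p=kx/r^2+O(x/r^4)$ with $k=(k_B-k_A)/\mu$. By \eqref{rule}, equation \eqref{L4} becomes
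$$(\omega-\eps_A)k\,x/r^2+\kappa(j-2)k\,x/r^3=k_Ax/r^2+O(x/r^4).$$
Hence $k=0$, and $k_A=k_B=0$.

Since $\omega\ne\omega_1$, it is a simple eigenvalue of $\Lambda$, with an eigenvector of the form $(1,\gamma)$. Let $v$ and $\tilde v$ be the coordinates of $(u,\sigma)$ along this eigenvector and along the other one. For a nonzero solution we have $\deg v=0$, and the equations give
$$\delta=O(v/r^3),\qquad\tilde v=O\big((p/r^2,\ \delta/r^3)\big).$$
The observation with $x=v$ yields $2c_1+\gamma A=2c_1+5\sqrt2\gamma B=0$. So $v$ drops out of \eqref{L4} and \eqref{L5}. It follows that $p=O(r^{-2}(\tilde v,\delta))$, and then that $\tilde v=O(\delta/r^3)$ and $p=O(\delta/r^2)$.

If $\delta\ne0$, the observation with $x=\delta$ gives $A=B=0$, hence $c_1=0$. The right side of \eqref{L4} now vanishes. As $\deg p<0$, \eqref{rule} forces $p=0$, and \eqref{L5} gives $C=0$. This is excluded, so $\delta=p=0$.

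\emph{Step 2. Basic formal solutions at $0$ satisfy $q'=O(r^{-3/2})$ and $\val p\ge3/4$.} Assume first that $C\ne0$. By \eqref{L6}, $\delta=O((rp,r^2\sigma))$. Then \eqref{L1}, \eqref{L2} and \eqref{L4} show that $x=(u,\sigma,p)$ satisfies $x''=O(r^{-3}x)$. Hence $\delta''=O(r^{-3}\delta)$, and \eqref{L3} gives $p=O(r(u,\sigma,\delta))$. Consequently
$$p=O(r(u,\sigma)),\qquad\delta=O(r^2(u,\sigma)),\qquad(u,\sigma)''=O((u,\sigma)/r).$$
By \eqref{facts0}, $q=0$ and $\val p\ge1$.

Assume now that $C=0$. Use \eqref{L1}--\eqref{L3} and one of \eqref{L4}, \eqref{L5} in which the coefficient $w\in\{w_A,w_B\}$ is not zero. Then $x=(u,\sigma,\delta,p)$ solves
$$x''=\big(2M/r^3+O(r^{-2})\big)x,\qquad M=\begin{pmatrix}0&0&-c_2\\0&0&\sqrt2Q\\-2c_2&\sqrt2Q&Q\end{pmatrix}\oplus w .$$
The matrix $M$ is diagonalizable. Its kernel is a line, and the corresponding coordinate is $x_0=\sqrt2Qu+c_2\sigma$.

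If $q=0$, then $Mx=O(rx)$. So all the other eigencoordinates, including $p$, are $O(rx_0)$. By \eqref{L1} and \eqref{L2} we get $x_0''=O(x_0/r)$, and again $\val p\ge1$.

If $q\ne0$, take an eigencoordinate $e^qy$ of least valuation, with eigenvalue $m$. It satisfies
$$\big((q')^2-2m/r^3\big)y+q''y+2q'y'+y''=O(y/r^2).$$
This forces $m\neq0$ and $q'=\pm\sqrt{2m}\,r^{-3/2}$. The next order gives $2y'-3y/(2r)=O(r^{-1/2}y)$. Thus $\val y=3/4$, and $\val p\geq3/4$.

\emph{Step 3. All solutions have $p=0$.} Suppose that the $p$ components of the solutions form a space of dimension $m\ge1$, and let $\mathcal W$ be the Wronskian of a basis. Then $\mathcal W'/\mathcal W$ is a rational function. The equations \eqref{L1}--\eqref{L4} are regular on $\C\setminus\{0\}$, so its residues there are nonnegative integers. Let $\rho_0$ be its residue at $0$ and $\rho_\infty$ the coefficient of $1/r$ in its expansion at infinity. We conclude that $\rho_\infty\ge\operatorname{Re}\rho_0$.

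By Step 2, each derivative lowers the valuation by at most $3/2$. Hence
$$\operatorname{Re}\rho_0\ge\frac34m-\frac32\,\frac{m(m-1)}2=\frac32m-\frac34m^2 .$$
By Step 1, only $\omega=\omega_1$ contributes at infinity. Let $m_+$ and $m_-$ be the numbers of basis elements with $\kappa>0$ and with $\kappa<0$. Then $m_\pm\le3$, and $\nu=z/|\kappa|\le2$ by Lemma \ref{lem:basic}. In each group we may take the degrees distinct, hence at most $-2,-3,\dots$. Expand $\mathcal W$ along the two groups of columns. The derivatives lower the degree of each minor by at least $m_\pm(m_\pm-1)/2$ more. With $n=m_+-m_-$ we obtain
$$\rho_\infty\le n\nu-2m-m_+(m_+-1)-m_-(m_--1)=n\nu-\frac{n^2}2-m-\frac{m^2}2\le2-m-\frac{m^2}2 .$$
The two bounds imply $m(10-m)\le8$, which is false for $1\le m\le6$.

\emph{Step 4. All solutions have $\delta=0$.} Otherwise there is a formal solution at $\infty$ with $\omega=\omega_1$, $p=0$ and $\delta\ne0$. If $A=B=0$, then \eqref{L6} gives $C=0$, which is excluded. So \eqref{L4} or \eqref{L5} shows that $(1+b/r^2)\delta$ is a linear combination of $u$ and $\sigma$, for some constant $b$.

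Each eigencoordinate $v$ of $(u,\sigma)$, with eigenvalue $\omega'$, satisfies $(\cL-\omega')v=O(\delta/r^3)$. If $\omega'\ne\omega_1$, then $v=O(\delta/r^3)$. Hence there is $v=\delta+O(\delta/r^2)$ with $(\cL-\omega_1)v=O(\delta/r^3)$. By \eqref{rule} we get $(\cL-\omega_1)\delta=O(\delta/r^3)$ and $\deg\delta=0$. Then $u$ and $\sigma$ are $O(\delta)$, and \eqref{L3} reads $3\delta/r^2=O(\delta/r^3)$. This is absurd.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:3P}}
If the linear system has no nonzero solution, Lemma \ref{lem:vanish} gives $X\equiv0$, a contradiction. So let there be a nonzero solution. By Proposition \ref{prop:lin} and \eqref{L3}, it satisfies $\sigma=\gamma u$ with $\gamma=\sqrt2c_2/Q$. Therefore $(1,\gamma)$ is an eigenvector of $\Lambda$, for an eigenvalue $\omega$, and
\begin{equation}\label{deg}
2c_1+\gamma A=2c_1+5\sqrt2\gamma B=0 .
\end{equation}
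It follows that $u$ and $\sigma$ enter \eqref{L3}--\eqref{L5} only through $\tau=\sigma-\gamma u$.

We return to the minimizer. From its first two equations we get
\begin{equation}\label{tau}
(\cL-\omega')\tau=k_1p/r^2+k_2\delta/r^3+F+\cdots,\qquad F=\tfrac12\gamma^3\,\tilde y_0(u^2)\,u ,
\end{equation}
with constants $\omega',k_1,k_2$. The dots stand for remainders which contain a component of $Y=(\tau,\delta,p)$. All the remainders of \eqref{L3}--\eqref{L5} are of this kind too.

Without $F$ and the remainders, \eqref{tau} and \eqref{L3}--\eqref{L5} form a closed linear system for $Y$. It has no nonzero solution. Indeed, a solution can be completed by solving \eqref{L1} for $u$, and then Proposition \ref{prop:lin} and \eqref{L3} give $Y=0$. If $\gamma=0$, Lemma \ref{lem:vanish} yields $p\equiv0$. So $\gamma\ne0$, and $A=5\sqrt2B$ by \eqref{deg}.

\emph{An asymptotic expansion.} Write $g\prec k$ if $g$ and all its derivatives are $O(e^{-k'r})$ for every $k'<k$. Let $\kappa>0$ be the largest number with $X\prec\kappa$. It is finite by Gronwall's lemma, since $|X''|\le\text{const}\cdot|X|$ for $r\geq1$.

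The vector $Y$ is a $\cD$-linear combination of $F$ and of the other remainders, so $Y\prec3\kappa$. Then \eqref{L1} gives $(\cL-\omega)u\prec3\kappa$. By variation of constants, $u-u_0\prec3\kappa$ for a nonzero decaying solution $u_0$ of $(\cL-\omega)u_0=0$. In particular $\omega=-\kappa^2/2$. The remainders other than $F$ are $\prec5\kappa$, and so is $F-\frac12\gamma^3\tilde y_0(u_0^2)u_0$.

Put $\nu=z/\kappa$. We have shown that $F$ and $Y$ have asymptotic expansions in $e^{-3\kappa r}r^{3\nu}\C((1/r))$, which can be differentiated term by term. From now on $F,\tau,\delta,p$ denote these formal series. They solve the closed system exactly, with the source $F$ in \eqref{tau}. Since $\tilde y_0(u_0^2)\sim-u_0^2/(2\kappa r)^2$, the leading power of $F$ is $r^{3\nu-2}$. If $\delta$ were zero, \eqref{L6}, \eqref{L3} and \eqref{tau} would give in turn $p=0$, $\tau=0$ and $F=0$. So $\delta\ne0$.

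\emph{The case $A\ne0$.} By \eqref{L6} we have $p=O(\delta/r^2)$, and \eqref{L4} gives $\tau=O(\delta)$. Then \eqref{L3} reads $(\cL-\omega_1)\delta=O(\delta/r^2)$. Thus $\omega_1=-9\kappa^2/2$, and the leading power of $\delta$ is $r^{\nu/3}$. By \eqref{tau}, $F=O(\delta)$, so that $\nu\le3/4$. Hence $\omega_1\le-8z^2\le-Z^2/2$, which contradicts Lemma \ref{lem:basic}.

\emph{The case $A=0$.} Now $B=c_1=0$ and $C\ne0$. We have
\begin{equation}\label{homog}
(\cL-\eps_A+1/r^2+w_A/r^3)p=0,\qquad C\delta=\big(\mu r^4+(w_B-w_A)r\big)p .
\end{equation}
So $p\ne0$, and its leading power is $r^{\nu/3}$. Solving \eqref{L3} for $\tau$ and \eqref{tau} for $F$, we get $F=\mathcal Qp$ for an operator $\mathcal Q\in\cD$, and $F=O(r^7p)$. This gives $3\nu-2\le\nu/3+7$, that is, $\nu/3\le9/8$.

Let $\mathcal P\in\cD$ be the monic operator of least order which annihilates $p$. It is a right factor of the operator in \eqref{homog}. By \eqref{poisson}, $F$ is annihilated by an operator $\mathcal P'\in\cD$ whose solutions are spanned by the products $vy$ of the following kind: $v$ solves $(\cL-\omega)v=0$, and $r(ry)''$ is a linear combination of products of two solutions of that equation. (This is a symmetric product of operators \cite[Chapter 2]{PS}.) At $0$, such products have no exponential factor and have valuation at least $-1$. Since $\mathcal P'\mathcal Q$ is a left multiple of $\mathcal P$, the same is true of $\mathcal Q\phi$, for every formal solution $\phi$ of $\mathcal P\phi=0$ at $0$.

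If $w_A\ne0$, the basic solutions $\phi$ all have an exponential factor. Then $\mathcal Q$ annihilates all of them, and $F=0$, which is false. So $w_A=0$, and each nonzero $\phi$ has valuation $-1$ or $2$. If $\val\phi=-1$, the corresponding $\delta$ has valuation at least $0$. Then \eqref{L3} gives $\val\tau=-2$, and \eqref{tau} gives $\val\mathcal Q\phi=-4$, which is excluded.

Therefore $\mathcal P$ has order one, and its solution $\phi$ is the regular Coulomb function. This is an entire function with a double zero at $0$, whose logarithmic derivative is the rational function $p'/p=-3\kappa+\nu/(3r)+\cdots$. Hence $\phi$ is $e^{-3\kappa r}$ times a polynomial of degree $\nu/3\ge2$. This contradicts $\nu/3\le9/8$ and proves Theorem \ref{thm:3P}.\qed

\section{Study of the $\sP$ state}\label{sec:1P}
After a dilation, $Z^{-2}H$ becomes $H_0+V/Z$, where $H_0$ is the noninteracting Hamiltonian of unit charge and $V$ is the repulsion. We use these units from now on. Let
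$$\chi_1=2re^{-r},\qquad\chi_s=r(r-2)e^{-r/2}/\sqrt8,\qquad\chi_p=r^2e^{-r/2}/\sqrt{24}.$$
The $sp$ triplet built on these functions has $H_0$-energy $-5/4$ and repulsion
$$V_3=\tfrac58+\tfrac{34}{81}-\tfrac{16}{729}+\tfrac{118}{243}-\tfrac{112}{6561}+\tfrac{83}{512}-\tfrac{15}{512}<1.625 .$$
The singlet has repulsion $V_3+15/256$. In particular $E(\tP)\le-5/4+V_3/Z$.

\begin{theorem}[The $\sP$ state]\label{thm:1P}
For $Z\ge70$ we have $E(\tP)<E(\sP)$.
\end{theorem}
\begin{proof}
Assume that $E(\sP)\le E(\tP)$, and let $(u,\sigma,\delta,p)$ be a singlet minimizer. By \eqref{energy}, we reach a contradiction if we show that $K>0$. Write $\sigma=t\chi_1+b_s\chi_s+\sigma_\perp$ and $p=b_p\chi_p+p_\perp$, and put $x_s^2=1-t^2-b_s^2$ and $x_p^2=1-b_p^2$. Since $\sigma\perp u$, we have $t^2\le1-\ps{u,\chi_1}^2$. The hydrogen spectrum gives $\ps{H_0}\ge-\frac54+\frac38t^2+\frac5{72}(x_s^2+x_p^2)$, whence
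$$5.4\,t^2+x_s^2+x_p^2\le23.4/Z<0.335 .$$
Let $M=\ps{p,r^{-1}p}=\sup y_0(p^2)$. We have $2M^2-M\le\ps{p,h_1p}\le-\frac18+1.625/Z$, so $M\le0.358$.

Put $G=D_1(\sigma p)$ and $g=re^{-r/4}$. Testing \eqref{poisson} against $rg$, for which $\int((rg)'^2+2g^2)=48$, we get $\sqrt G\ge|\ps{\sigma,gp}|/4$. Elementary integrations give
$$\ps{\chi_s,g\chi_p}=1.1351\ldots,\quad\ps{\chi_1,g\chi_p}=0.5969\ldots,\quad\|g\chi_p\|^2=1.7558\ldots,\quad\|g\chi_s\|^2=1.5802\ldots$$
As $\sup g<1.472$, it follows that
\begin{align*}
|\ps{\sigma,gp}|&\ge1.135|b_sb_p|-0.597|t|-0.334x_s-0.541x_p-1.472\,x_p\sqrt{t^2+x_s^2}\\
&\ge1.135\sqrt{0.665}-0.686\sqrt{0.335}-0.736\cdot0.335>0.28 .
\end{align*}
Thus $\sqrt G>0.07$.

The energy is stationary under a rescaling of $\delta$. On $pd$ states we have $H_0\ge-\frac54+\frac5{72}$. With $\beta=\|\delta\|$ and $D_1(\delta p)\le M\beta^2$, this yields
$$\Big(\frac{5Z}{72}-1.625\Big)\beta\le\frac{\sqrt2}5M+\frac{\sqrt2}3\sqrt{GM}.$$
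Hence $\beta\le0.032+0.088\sqrt G$, and $K\ge\frac13\sqrt G\,(\sqrt G-2\sqrt{2M}\,\beta)>0$.
\end{proof}

\section{Conclusion}\label{sec:concl}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence of minimizers is Proposition \ref{prop:exist}. The boxed inequalities follow from Theorems \ref{thm:pd} and \ref{thm:3P}. As $E(J)<E_*$, every ground state has a nonzero $sp$ part. So if it is an eigenfunction of $L^2$, then $L=1$.

\emph{The sector $J=2$.} A state with $L=1$ is here a pure $\tP$ state. Its $sp$ part involves only $p_3$. Its $pd$ part is the $\tP$ angular function times a function of the two radii. That angular function has a nonzero $p_{3/2}$ component, since the expectation of $\boldsymbol\ell\cdot\mathbf s$ in it is $-1/4$. Projecting on this component, we see that the radial function is of the form $p_3\otimes\delta$. So the state is of the form \eqref{triplet}, and it is not a ground state.

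\emph{The sector $J=1$.} Let $\Psi$ be a ground state. If $p_1=\pm p_3$, each of its three $LS$ components is a multiple of a trial state for $E(\sP)$, $E(\tP)$ or $E(\tD)$. Its energy is an average of their energies. Since $E(1)<E(\tP)<E(\tD)$, the singlet component is not zero, and $E(\sP)<E(\tP)$.

If $p_1$ and $p_3$ are independent, then $-a_1p_1+\sqrt2a_2p_3$ and $\sqrt2a_1p_1+a_2p_3$ are both nonzero. By \eqref{table}, $\Psi$ has both a singlet and a triplet component. This proves Assertion 1. For $Z\ge70$, Theorem \ref{thm:1P} excludes the case $p_1=\pm p_3$, and Assertion 2 follows.

\emph{Large $Z$.} Suppose that there are ground states $\Psi$ with $L=1$ along a sequence $Z\to\infty$. In the units of Section \ref{sec:1P}, they satisfy $\ps{H_0}\to-5/4$ and $\ps V\le V_3$. So a subsequence converges in $H^1$ to a combination of the hydrogenic $sp$ singlet and triplet. The bound on $\ps V$ shows that the limit is the triplet. Its $2s\,2p_{3/2}$ component is not zero. Hence $u$ and $p_3$ are bounded in $H^1$ and converge, up to signs, to $\chi_1$ and $\chi_p$.

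Since $p_1$ and $p_3$ are independent and the $\tD$ component vanishes, \eqref{table} gives $a_3=0$ and $a_5d_5=2a_4d_3$. The $pd$ part of $\Psi$ is then
$$\sP_{pd}(u,p_3,\delta_S)+\tP_{pd}(u,p_3,\delta_T),\qquad\text{with}\quad\delta_T=\pm\sqrt2\,\delta_S .$$
As $a_3=0$, the functions $a_4d_3$ and $a_5d_5$ can be varied freely. By the last two lines of \eqref{table}, $(H_0+V/Z-E(1))\Psi$ is orthogonal to both $\sP_{pd}(u,p_3,\chi)$ and $\tP_{pd}(u,p_3,\chi)$, for every $\chi$.

Let $\Psi_S$ and $\Psi_T$ be the singlet and triplet $sp$ parts of $\Psi$. The singlet relation with $\chi=\delta_S$ gives
$$\big(\tfrac5{72}-o(1)\big)\|\delta_S\|\le\|V\Psi_S\|/Z=o(1/Z),$$
by Hardy's inequality and because $\Psi_S\to0$ in $H^1$. So $\|\delta_T\|=o(1/Z)$ as well. For a fixed $\chi\in C_c^\infty(0,\infty)$, the triplet relation now gives
$$\ps{\tP_{pd}(u,p_3,\chi),V\Psi_T}=O(Z\|\delta_T\|)\to0 .$$
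In the limit we find $\frac15y_2(\chi_p^2)\chi_s=\frac13y_1(\chi_s\chi_p)\chi_p$. At infinity the left side is of order $e^{-r/2}/r$. The right side is of order $e^{-r/2}$, since $m_1(\chi_s\chi_p)=3\sqrt3$. This contradiction proves Assertion 3.
\end{proof}

\begin{remark}
The proof gives Assertion 2 for every $Z\ge4$ at which $E(\sP)\ge E(\tP)$. We have not proved this inequality for $4\le Z<70$. For $Z=4$ it is strongly supported by numerics: Appendix B gives $E(\tP)<-14.48$ hartree, while the lowest odd $\sP$ level of the full Hamiltonian is computed to be $-14.4735$ hartree \cite{Be}. We have not made the threshold in Assertion 3 explicit.
\end{remark}

\section*{Appendix A. Energy of the $L=1$ states}
\addcontentsline{toc}{section}{Appendix A. Energy of the $L=1$ states}
Let $n_i=x_i/|x_i|$, and let $P_k$ be the Legendre polynomials evaluated at $n_1\cdot n_2$. Put the $p$ electron at $x_2$. The angular parts of the $L=1$ pair functions are the components of the vectors
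$$n_2\quad(sp),\qquad\qquad\Omega=\tfrac3{\sqrt2}\big((n_1\cdot n_2)n_1-n_2/3\big)\quad(pd).$$
Let $\tilde\Omega$ be obtained by exchanging $n_1$ and $n_2$. The direct terms involve
$$n_2\cdot n_2=1,\qquad n_2\cdot\Omega=\sqrt2P_2,\qquad\Omega\cdot\Omega=1+P_2,$$
and the exchange terms involve
$$n_1\cdot n_2=P_1,\qquad n_1\cdot\Omega=\sqrt2P_1,\qquad\tilde\Omega\cdot\Omega=\tfrac15P_1+\tfrac95P_3 .$$
The angular mean of $P_k^2$ is $1/(2k+1)$. The multipole expansion of $|x_1-x_2|^{-1}$ then gives \eqref{energy}. Another choice of phases only changes the sign of $\delta$.

\section*{Appendix B. The trial state}
\addcontentsline{toc}{section}{Appendix B. The trial state}
In \eqref{triplet} we take $\delta=0$ and
$$u=2re^{-r},\qquad p=\frac{r^2e^{-r/4}}{16\sqrt3},\qquad\sigma=\frac{p-bu}{\sqrt{1-b^2}},\qquad b^2=\ps{u,p}^2=\frac{12288}{390625}.$$
The kinetic energy and the coefficient of $-Z$ are
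$$T=1+\frac1{32}+\frac{1/96+2b^2/3}{1-b^2}<1.0637,\qquad N=2+\frac18+\frac{1/8+b^2/6}{1-b^2}>2.2594 .$$
The Coulomb integrals are elementary. Rounded to five decimals, they are
$$\begin{array}{lll}
D_0(u^2)=5/8,&D_0(p^2)=93/1024,&D_1(p^2)=185/3072,\\
D_0(u^2,p^2)=0.12448,&D_0(up)=55b^2/192,&D_1(up)=35b^2/192,\\
D_0(u^2,up)=0.37108\,b,&D_0(p^2,up)=0.12116\,b,&D_1(p^2,up)=0.05277\,b .
\end{array}$$
The operator $O\phi=y_0(2u^2+p^2)\phi-y_0(u\phi)u-\frac13y_1(p\phi)p$ therefore has the matrix elements $\ps{p,Op}=0.31070$, $\ps{u,Op}=0.47465\,b$ and $\ps{u,Ou}=0.74757$. The interaction energy is
$$V=D_0(u^2)+2D_0(u^2,p^2)-\tfrac13D_1(up)+\ps{\sigma,O\sigma}<1.1864 .$$
Optimizing over dilations, we obtain for $Z\ge4$
$$\sqrt{-E(\tP)}\ge\frac{ZN-V}{2\sqrt T}\ge3.806+1.095\,(Z-4).$$

\end{document}
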